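\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\Nk}{\mathcal N}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\bf On recovery of a smooth elastic body and its material\\ by electromagnetic far-field measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the inverse scattering of time-harmonic electromagnetic waves by an inhomogeneous isotropic elastic body under Voigt's interface conditions. The far-field pattern is known to determine the shape of the body. We show that, generically, it also determines the material. For every smooth shape, every pair of smooth Lam\'e parameters and every density in a residual subset of $C^\infty$, the far-field pattern at any one nonresonant frequency determines the shape, both Lam\'e parameters and the density among all smooth isotropic bodies. No analyticity, smallness or knowledge of the material near the boundary is assumed. If the boundary is of class $C^9$ but nowhere $C^\infty$, the conclusion holds for every smooth material. The difficulty is that the field excites and senses only tangential components. The main step recovers the whole elastic Neumann-to-Dirichlet map from its tangential block, after which a recent uniqueness theorem for full boundary data applies.
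\end{abstract}

\section{Introduction}\label{sec1}

When two physical fields are coupled across an interface, one of them can be used to probe a body in which only the other propagates. Two questions then arise: where is the body, and what is it made of? The second is the one that matters in nondestructive testing. It is also the harder one, because the coupling usually transmits only some components of the interior field.

For an elastic body immersed in a fluid, uniqueness of the shape was proved by Natroshvili, Kharibegashvili and Tediashvili \cite{NKT}, and simpler proofs were given in \cite{MS,QYZ}. The interaction of an elastic body with an electromagnetic field was modelled by Cakoni and Hsiao \cite{CH}, and the forward problem was analyzed in \cite{GHM,BMM}. Zhu, Yang and Zhang \cite{ZYZ} established well-posedness for general interface conditions and proved that the electromagnetic far-field pattern at a fixed frequency determines the shape. Their theorem, which is our starting point, does not address the material.

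The recovery of an elastic material has been studied mainly with full boundary data. Nakamura and Uhlmann \cite{NU} and Eskin and Ralston \cite{ER} proved uniqueness of the Lam\'e parameters when the shear modulus is close to a constant. This restriction was removed recently in \cite{OAI} and, independently, by Diao and Durdiev \cite{DD}. Diao, Dong, Durdiev and Zhou \cite{DDDZ} then recovered the Lam\'e parameters and the density at a fixed positive frequency. All these results use the three components of both the traction and the displacement. An electromagnetic field exerts only tangential tractions and responds only to tangential displacements. It therefore gives access only to the block $\Pi N\Pi$ of the Neumann-to-Dirichlet map $N$, where $\Pi$ is the tangential projection. Unique continuation does not supply the missing component. Indeed, near a flat part of the boundary of a homogeneous body, the Cauchy--Kovalevskaya theorem gives solutions with zero traction, zero tangential displacement and arbitrary analytic normal displacement.

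In this paper we prove that $\Pi N\Pi$ nevertheless determines $N$ for every smooth shape, all smooth Lam\'e parameters and a generic smooth density (Theorem \ref{thm:complete}). With \cite{ZYZ,DDDZ}, this shows that the far-field pattern at one frequency determines the shape and all three material functions (Theorem \ref{thm:main}). Genericity is understood in the sense of Baire in $C^\infty$, and it is required of only one of the two bodies being compared. For boundaries that are nowhere smooth we obtain uniqueness for all smooth materials (Theorem \ref{thm:rough}). We know of no earlier result that recovers a general smooth elastic material from tangential data.

The proof rests on two observations. First, after an arbitrarily small oscillating change of the density, a suitable tangential traction acts at a distance like a point force with a nonzero normal component. Second, in any other material with the same tangential data, this traction acts at a well-chosen intermediate scale like a multipole of finite order. A parity property of the half-space Green tensor forces some of these multipoles to be point forces, and this identifies the normal displacement. The change of density serves only to show that an exceptional set has empty interior; nothing is added to the body in the experiment. Small density inclusions were used for a different purpose, as injected contrast agents, in \cite{DST}. The proof of Theorem \ref{thm:rough} is in the spirit of the regularity theory for nonscattering obstacles \cite{CV,SS}.

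Section \ref{sec2} formulates the problem and extracts the tangential block from the far-field pattern. Section \ref{sec3} recovers the normal displacement along a family of perturbed densities. The uniqueness theorems are proved in Section \ref{sec4}.

\section{The model problem}\label{sec2}

We first collect the facts needed about the elastic system, and then describe the scattering problem.

\subsection{Preliminaries}\label{sec2.1}

Let $D\subset\R^3$ be a bounded domain with $C^9$ boundary $\Gamma$ and outward unit normal $\nu$, and put $\Pi=I-\nu\otimes\nu$. Function spaces consist of vector fields unless the context indicates otherwise. All pairings are bilinear, and outside Subsection \ref{sec2.2} all fields are real.

A \emph{material} is a triple $m=(\lambda,\mu,\rho)$ of real Lipschitz functions with $\mu>0$, $3\lambda+2\mu>0$ and $\rho>0$ on $\ov D$. It is \emph{smooth} if these functions are restrictions of functions in $C^\infty(\R^3)$. For a frequency $\om>0$ set
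\[
\sigma(u)=\lambda(\dive u)I+\mu(\nabla u+\nabla u^{T}),\qquad
\A(u,v)=\int_D\big(\sigma(u):\nabla v-\om^2\rho\,u\cdot v\big)\,dx .
\]
We regard volume forces and boundary tractions as elements of $H^1(D)'$. If $\A$ is nondegenerate on $H^1(D)$, define $\G:H^1(D)'\to H^1(D)$ by $\A(\G F,v)=\langle F,v\rangle$, and define the Neumann-to-Dirichlet map by $Nf=(\G f)|_\Gamma$ for $f\in H^{-1/2}(\Gamma)$. Both operators are symmetric. We call $\om$ \emph{nonresonant} if $\A$ is nondegenerate on both $H^1(D)$ and $H^1_0(D)$. This excludes a discrete set of frequencies. At a nonresonant frequency, $N$ is the inverse of the Dirichlet-to-Neumann map.

For $n\in\mathbb N$ let $\K_n$ be the set of pairs $(m,\om)$ for which $\G$ exists and
\[
\|m\|_{W^{1,\infty}}\le n,\qquad \mu,\ 3\lambda+2\mu,\ \rho\ge 1/n,\qquad 1/n\le\om\le n,\qquad \|\G\|\le n .
\]
This set is compact under uniform convergence, and $\G$ is norm continuous on it. The Sobolev embeddings and elliptic regularity \cite[Theorem 4.18]{McL} give, uniformly on $\K_n$,
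\begin{equation}\label{basic}
\|\G F\|_{H^1}\le C\|F\|_{L^{6/5}(D)},\qquad
\|\G f\|_{H^1}\le C\|f\|_{L^{4/3}(\Gamma)},\qquad
\|\G f\|_{H^2}\le C\|f\|_{H^{1/2}(\Gamma)} .
\end{equation}
Recall that $H^2(D)\subset W^{1,6}(D)\subset C^{0,1/2}(\ov D)$.

A field $u$ is \emph{free} on a relatively open subset of $\ov D$ if $\A(u,v)=0$ for all $v$ supported there. Thus it solves the homogeneous Navier equation with zero traction on that set. Free fields satisfy the Caccioppoli and local $H^2$ estimates up to the boundary, with the usual scaling and uniformly on $\K_n$. Applying the local estimates in each variable to the first bound in \eqref{basic} gives the standard bounds for the kernel $G$ of $\G$:
\begin{equation}\label{green}
|\pa_{\bar y}^\alpha G(y,\bar y)|\le C_\alpha|y-\bar y|^{-1-|\alpha|},\qquad y,\bar y\in\ov D .
\end{equation}
For $\alpha=0$ this is uniform on $\K_n$. If $\Gamma$ is smooth and $m$ is a fixed smooth material, it holds for all $\alpha$, uniformly for those $\om$ with $(m,\om)\in\K_n$.

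For a smooth scalar cutoff $\eta$ we use the Betti bracket
\begin{equation}\label{bracket}
[u,v]_\eta:=\A(u,\eta v)-\A(\eta u,v)=\int_D\big(\sigma(u)v-\sigma(v)u\big)\cdot\nabla\eta\,dx .
\end{equation}
Let $g$ be a traction and let $\eta=1$ near $\supp g$. Directly from the definition,
\begin{align}
\langle g,v\rangle&=[\G g,v]_\eta &&\text{if $v$ is free near $\supp\eta$},\label{betti1}\\
\A\big((1-\eta)\G g,v\big)&=[\G g,v]_\eta &&\text{for all $v\in H^1(D)$}.\label{betti2}
\end{align}

\subsection{The mathematical formulation}\label{sec2.2}

A \emph{body} is a pair $(D,m)$, where $D$ is a bounded domain with $C^2$ boundary and connected exterior, and $m$ is a smooth material on $D$. Let $\kappa=\om\sqrt{\varepsilon_0\mu_0}$ be the wave number of the background. The incident plane waves are
\[
{\bm H}^i=\curl(pe^{{\rm i}\kappa x\cdot d}),\qquad {\bm E}^i=-\frac1{{\rm i}\kappa}\curl{\bm H}^i,\qquad d\in\mathbb S^2,\quad p\in\R^3 .
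\]
The total field $({\bm E},{\bm H})=({\bm E}^i+{\bm E}^s,{\bm H}^i+{\bm H}^s)$ and the displacement $u$ satisfy
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\curl{\bm E}-{\rm i}\kappa{\bm H}=0,\quad \curl{\bm H}+{\rm i}\kappa{\bm E}=0&\text{in }\R^3\setminus\ov D,\\[1mm]
\dive\sigma(u)+\om^2\rho u=0&\text{in }D,\\[1mm]
\sigma(u)\nu=b_1\,\nu\times{\bm H},\quad \nu\times u=b_2\,\nu\times{\bm E}&\text{on }\Gamma,
\end{array}\right.
\end{equation}
and $({\bm E}^s,{\bm H}^s)$ obeys the Silver--M\"uller radiation condition. The coupling constants are known, and $\operatorname{Re}(b_1\ov b_2)=0$, $\operatorname{Im}(b_1\ov b_2)<0$ as in \cite{ZYZ}. Two bodies have \emph{the same far-field data} at $\om$ if their magnetic far-field patterns ${\bm H}^s_\infty(\hat x,d,p)$ agree for all $\hat x,d,p$. One calls $\om$ a \emph{Jones frequency} if some field $u\ne0$ is free on $\ov D$ and has $\Pi u=0$ on $\Gamma$. A nonresonant frequency is not a Jones frequency.

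We use the following two results.

\begin{theorem}[{\cite[Section 3 and Theorem 4.2]{ZYZ}}]\label{thm:ZYZ}
Suppose that $\om$ is not a Jones frequency for the bodies considered.
\begin{itemize}
\item[(a)] Problem \eqref{model} has a unique solution with $u\in H^1(D)$ and ${\bm E},{\bm H}$ locally in $H(\curl)$. This remains true if terms in $H^{-1/2}(\Gamma)$ and $H^{-1/2}_{\rm Div}(\Gamma)$, respectively, are added to the two interface conditions.
\item[(b)] If $(D,m)$ and $(\wi D,\wi m)$ have the same far-field data at $\om$, then $D=\wi D$.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{DDDZ}}]\label{thm:DDDZ}
Let $D$ be a bounded domain with $C^9$ boundary and let $\om>0$. Consider two materials with Lam\'e parameters in $C^{16}(\ov D)$ and densities in $C^{15}(\ov D)$, whose forms $\A$ are nondegenerate on $H^1_0(D)$. If their Dirichlet-to-Neumann maps at $\om$ agree, then the materials are equal.
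\end{theorem}

From now on a tilde marks objects that belong to $\wi m$.

\begin{lemma}\label{lem:block}
Let $\Gamma$ be of class $C^9$, and let $\om$ be nonresonant for $(D,m)$ and not a Jones frequency for $(D,\wi m)$. If the two bodies have the same far-field data at $\om$, then $\wi N$ exists and $\Pi N\Pi=\Pi\wi N\Pi$.
\end{lemma}

\begin{proof}
By Rellich's lemma the exterior fields of the two bodies agree. Hence the displacements $u,\wi u$ produced by a plane wave have the same traction $b_1\nu\times{\bm H}$ and the same tangential trace.

We claim that these tractions span a dense subspace of the tangential fields in $H^{-1/2}(\Gamma)$. Let a tangential $v\in H^{1/2}(\Gamma)$ annihilate all of them. By Theorem \ref{thm:ZYZ}(a) there are a radiating field $({\bm E}',{\bm H}')$ and a displacement $u'$ for $m$ with
\[
\sigma(u')\nu=b_1\nu\times{\bm H}',\qquad \Pi u'=b_2\Pi{\bm E}'+v .
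\]
The symmetry of $\A$ gives
\[
0=\langle\sigma(u)\nu,u'\rangle-\langle\sigma(u')\nu,u\rangle
=b_1b_2\int_\Gamma\big((\nu\times{\bm H})\cdot{\bm E}'-(\nu\times{\bm H}')\cdot{\bm E}\big)\,ds .
\]
The scattered part of $({\bm E},{\bm H})$ contributes nothing, since both fields radiate. By the Stratton--Chu formula \cite{CK}, the incident part contributes a nonzero multiple of $p\cdot{\bm E}'_\infty(-d)$. Thus ${\bm E}'={\bm H}'=0$. Then $u'$ is free on $\ov D$, so $u'=0$ and $v=0$. This proves the claim.

If $w$ is free on $\ov D$ for $\wi m$, then $\langle b_1\nu\times{\bm H},w\rangle=\wi\A(\wi u,w)=0$ for every plane wave. So $\Pi w=0$, and $w=0$ because $\om$ is not a Jones frequency. Therefore $\wi N$ exists, and $\Pi Nf=\Pi\wi Nf$ for a dense set of tangential $f$.
\end{proof}

\section{Recovery of the normal displacement}\label{sec3}

In this section $\Gamma$ is of class $C^\infty$ and a point $x_0\in\Gamma$ is fixed. After a rigid motion, $x_0=0$ and $D$ is given near $0$ by $x_3>\Theta(x')$, where $\Theta(0)=0$ and $\nabla\Theta(0)=0$. We use the volume preserving coordinates $y=(x',x_3-\Theta(x'))$ and keep the Cartesian components of vector fields. Boundary points near $0$ are identified with points of $\R^2$, and $B(x,r)$ denotes a coordinate half-ball. The vectors $\tau_i=e_i+(\pa_i\Theta)e_3$, $i=1,2$, are tangent to $\Gamma$.

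The small parameter will be $s=2^{-4q}$, $q\in\mathbb N$. Since we need uncountably many limits at once, we fix a free ultrafilter on $\mathbb N$ and write $\lim$ for the limit along it. Every sequence in a compact Hausdorff space then has a limit. This applies in particular to bounded sequences in a Hilbert space with its weak topology.

\subsection{The half-space problem}\label{sec3.1}

Let $\Hs=\{X\in\R^3:X_3>0\}$, let $\lambda,\mu$ be constant and take $\om=0$. By Korn's inequality $\A$ is coercive on $\dot H^1=\{u\in L^6(\Hs):\nabla u\in L^2(\Hs)\}$. Let $\G_\infty$ be its solution operator. On $\pa\Hs=\R^2$ the kernel of $\G_\infty$ is $\Nk(X'-\bar X')$, where $\Nk$ is the Boussinesq--Cerruti tensor \cite[\S8]{LL}. With the Poisson ratio $\gamma=\lambda/(2\lambda+2\mu)\in(-1,1/2)$ and $\hat w=w/|w|$,
\begin{equation}\label{BC}
\Nk(w)=\frac1{4\pi\mu|w|}
\begin{pmatrix}2(1-\gamma)I+2\gamma\,\hat w\otimes\hat w&-(1-2\gamma)\hat w\\ (1-2\gamma)\hat w^T&2(1-\gamma)\end{pmatrix}.
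\end{equation}
Its Fourier transform is
\begin{equation}\label{BChat}
\widehat\Nk(\xi)=\frac1{2\mu|\xi|}
\begin{pmatrix}2I-2\gamma\,\hat\xi\otimes\hat\xi&{\rm i}(1-2\gamma)\hat\xi\\ -{\rm i}(1-2\gamma)\hat\xi^T&2(1-\gamma)\end{pmatrix}.
\end{equation}
For $\R^3$-valued polynomials $P,Q$ in two variables put
\[
I(Q,P;w)=\sum_{a,b=1}^3Q_a(\pa)P_b(-\pa)\Nk_{ab}(w),\qquad w\ne0 .
\]

\begin{lemma}\label{lem:half}
\begin{itemize}
\item[(a)] The upper left $2\times2$ block of $\Nk$ determines $\lambda$ and $\mu$.
\item[(b)] If $v\in\R^3$ and $v\cdot\Nk(w)e_i=0$ for $i=1,2$ and all $w\neq0$, then $v=0$.
\item[(c)] If $P\ne0$ is homogeneous, then $I(P,P;\cdot)$ is not identically zero on $\R^2\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The block in (a) gives $(1-\gamma)/\mu$ and $\gamma/\mu$. In (b), the part that is even in $w$ gives $v_1=v_2=0$, and the odd part gives $v_3=0$.

For (c), let $k$ be the degree of $P$. If the assertion failed, the distribution $\sum P_a(\pa)P_b(-\pa)\Nk_{ab}$ would be supported at $0$, and its Fourier transform would be a polynomial. This transform is $P(\xi)\cdot\operatorname{Re}\widehat\Nk(\xi)P(\xi)$. By \eqref{BChat} it is nonnegative, not identically zero, and positively homogeneous of the odd degree $2k-1$. No polynomial has these properties.
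\end{proof}

\begin{lemma}\label{lem:multipole}
Let $z\in\R^2$, and let $W$ be free on $\ov\Hs\setminus\{z\}$. Suppose that $\nabla W\in L^2(\Hs\setminus B(z,1))$ and that $\|W\|_{L^6(\Hs\setminus B(z,\theta))}\le C\theta^{-K}$ for $0<\theta\le1$. Then there is an $\R^3$-valued polynomial $P$ such that
\begin{equation}\label{multi1}
[W,U]_\eta=\sum_aP_a(\pa)U_a(z)
\end{equation}
whenever $\eta$ has compact support, $\eta=1$ near $z$ and $U$ is free near $\supp\eta$. Here the derivatives are tangential. Moreover, $W=0$ if $P=0$, and
\begin{equation}\label{multi2}
W_a(X',0)=\sum_bP_b(-\pa)\Nk_{ab}(X'-z),\qquad X'\neq z .
\end{equation}
\end{lemma}

\begin{proof}
Free fields are smooth up to the boundary. By the first expression in \eqref{bracket}, $[W,U]_\eta$ does not depend on $\eta$. Taking $\eta$ at scale $\theta$ and using Caccioppoli's inequality for $W$, we get
\[
|[W,U]_\eta|\le C\theta^{-K'}\|U\|_{C^1(B(z,\theta))}
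\]
for some $K'$ and all small $\theta$. Hence the bracket depends only on a finite jet of $U$ at $z$. The traction condition and the equation express every derivative of $U$ at $z$ through tangential derivatives. This proves \eqref{multi1}.

Now let $F\in C_c^\infty(\Hs)$ and $U=\G_\infty F$, and choose $\eta$ to vanish near $\supp F$. Since $(1-\eta)W\in\dot H^1$ and $W$ is free away from $z$,
\[
\int_\Hs W\cdot F\,dX=\A\big((1-\eta)W,U\big)=[W,U]_\eta=\sum_aP_a(\pa)(\G_\infty F)_a(z).
\]
Thus $W$ is obtained by applying $P(\pa_z)$ to the kernel of $\G_\infty$ with pole at $z$. The remaining assertions follow, since $\Nk(-w)=\Nk(w)^T$.
\end{proof}

For $h\in C_c^\infty(\R^2;\R^2)$, $\zeta\in\R^2$ near $0$ and small $r>0$, define the tangential traction $h^{\zeta,r}$ by
\[
\langle h^{\zeta,r},v\rangle=\frac1r\sum_{i=1}^2\int_{\R^2}h_i\Big(\frac{y'-\zeta}r\Big)\,\tau_i(y')\cdot v(y',0)\,dy' .
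\]

\begin{lemma}\label{lem:scale}
Let $(m_s,\om_s)\in\K_n$ have solution operators $\G_s$, and let $\zeta=\zeta_s\to0$ and $r=r_s\to0$. Then the fields $U_s(X)=(\G_sh^{\zeta,r})(\zeta+rX)$ are uniformly bounded. They converge to $\G_\infty(h,0)$, weakly in $H^1$ and uniformly on bounded subsets of $\ov\Hs$. Here $\G_\infty$ is formed with the constants $\lim\lambda_s(0)$ and $\lim\mu_s(0)$.
\end{lemma}

\begin{proof}
The uniform bound follows from \eqref{green}. Since $\|h^{\zeta,r}\|_{L^{4/3}}\le Cr^{1/2}$, \eqref{basic} bounds $\nabla U_s$ in $L^2$ and $U_s$ in $L^6$. The principal coefficients of the rescaled equation converge locally uniformly to those of the constant Lam\'e system, and the term containing the density carries a factor $r^2$. So the weak limit is the solution in $\dot H^1$ with traction $(h,0)$. The local $H^2$ estimate gives locally uniform convergence.
\end{proof}

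\subsection{Tangential tractions that imitate a point force}\label{sec3.2}

Fix a smooth material $m_0=(\lambda,\mu,\rho_0)$ and an integer $M\ge2$, and put $L=6M+30$. Choose a radial function $\varphi\in C_c^\infty(\R^2;\R)$, supported in the unit disc, whose moments of order less than $L$ vanish and for which $\widehat\varphi(2\pi e_1)\ne0$. For example, take $\varphi=\Delta^L\varphi_0$ with a suitable radial $\varphi_0$.

Let $V^\infty=\G_\infty(\varphi e_1)$, formed with $\lambda(0)$ and $\mu(0)$. It is continuous on $\ov\Hs$, and the moment conditions give $|V^\infty(X)|\le C(1+|X|)^{-L}$. The function
\[
X_3\longmapsto\int_{\R^2}\sin(2\pi X_1)\,V^\infty_3(X',X_3)\,dX'
\]
is therefore continuous. At $X_3=0$ it equals $-\widehat\varphi(2\pi e_1)\operatorname{Im}\widehat\Nk_{31}(2\pi e_1)$, which is nonzero by \eqref{BChat}. Hence we can choose $\psi\in C_c^\infty(\R;\R)$ such that the vector
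\begin{equation}\label{c0}
c^0=\int_\Hs\sin(2\pi X_1)\,\psi(X_3)\,V^\infty(X)\,dX\qquad\text{has}\qquad c^0_3\ne0 .
\end{equation}
With a smooth cutoff $\chi$, supported in the coordinate patch and equal to $1$ near $0$, define
\begin{equation}\label{ms}
\beta_s(y)=s^{M+1}\chi(y)\sin(2\pi y_1/s)\,\psi(y_3/s),\qquad m_s=(\lambda,\mu,\rho_0+\beta_s).
\end{equation}
For small $s$ this is a smooth material, and $\|\beta_s\|_{C^M}=O(s)$.

Suppose that $(m_s,\om_s)\in\K_n$ for all small $s$. Let $\G_s$ and $\G_0$ be the solution operators of $m_s$ and $m_0$, both at the frequency $\om_s$. By a Neumann series argument, $(m_0,\om_s)\in\K_{2n}$ for small $s$. For $x$ in the square $Q_s=[0,s^{1/4}]^2$, let $x^s\in s\mathbb Z^2$ be obtained by rounding the coordinates of $x$ down. Put
\[
g_x=s^{-M-4}(\varphi e_1)^{x^s,s},\qquad V_x=\G_0g_x,\qquad F_x=\om_s^2\beta_sV_x .
\]
The traction $g_x$ is tangential and supported in $B(x,3s)$, and it satisfies
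\begin{equation}\label{gsize}
\|g_x\|_{L^1(\Gamma)}\le Cs^{-M-3},\qquad \|g_x\|_{L^{4/3}(\Gamma)}\le Cs^{-M-4}.
\end{equation}
The next lemma says that in the material $m_s$ it acts like the point force
\[
c=(\lim\om_s^2)\,c^0,\qquad c_3\ne0 .
\]

\begin{lemma}\label{lem:probe}
The following statements hold for small $s$, with constants independent of $s$ and of $x,\bar x\in Q_s$.
\begin{itemize}
\item[(a)] $|F_x(y)|\le Cs^{-3}(1+|y-x|/s)^{-L}$, and $\lim\int_DF_{x_s}\,dy=c$ for every choice of $x_s\in Q_s$.
\item[(b)] If a continuous traction $f$ vanishes on $B(x,s^{2/3})$, then
\[
\langle g_x,\G_sf\rangle=\int_DF_x\cdot\G_sf\,dy+O\big(s\|f\|_{L^1(\Gamma)}\big).
\]
\item[(c)] If $|x-\bar x|\ge s^{2/3}$, then $|\langle g_{\bar x},\G_sg_x\rangle|\le C/|x-\bar x|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V_x(y)$ as the integral of the kernel of $\G_0$ against $g_x$. For $|y-x|\le6s$, use \eqref{green} with $\alpha=0$. For $|y-x|>6s$, expand the kernel times $\tau_1$ about $x^s$ to order $L$, and use \eqref{green} and the moment conditions. This gives
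\begin{equation}\label{Vdecay}
|V_x(y)|\le Cs^{-M-4}(1+|y-x|/s)^{-L},\qquad y\in\ov D,
\end{equation}
and hence the bound in (a). By Lemma \ref{lem:scale}, $s^{M+4}V_x(x^s+sX)$ converges to $V^\infty(X)$ locally uniformly. As $x^s\in s\mathbb Z^2$, we have $\sin(2\pi(x^s_1+sX_1)/s)=\sin(2\pi X_1)$. Now \eqref{Vdecay} and \eqref{c0} give the limit in (a).

The forms of $m_s$ and $m_0$ differ by $-\om_s^2\int\beta_s\,u\cdot v$. Therefore
\begin{equation}\label{resolvent}
\G_sg_x=V_x+\G_sF_x .
\end{equation}
By symmetry, $\langle g_x,\G_sf\rangle=\langle f,V_x\rangle+\langle F_x,\G_sf\rangle$. At distance at least $s^{2/3}/2$ from $x$, \eqref{Vdecay} gives $|V_x|\le Cs^{-M-4+L/3}=Cs^{M+6}$. This proves (b).

Using \eqref{resolvent} twice, we obtain
\[
\langle g_{\bar x},\G_sg_x\rangle=\langle g_{\bar x},V_x\rangle+\langle F_x,V_{\bar x}\rangle+\langle F_x,\G_sF_{\bar x}\rangle .
\]
The first term is $O(s^3)$ by \eqref{gsize}. The second is $O(s^{M+6})$ by (a) and \eqref{Vdecay}, because every $y$ is at distance at least $|x-\bar x|/2$ from $x$ or from $\bar x$. By (a) and \eqref{green}, $|\G_sF_{\bar x}(y)|\le C/(s+|y-\bar x|)$. So the third term is at most $C/|x-\bar x|$.
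\end{proof}

\subsection{The response of a competing material}\label{sec3.3}

We now apply the tractions $g_x$ to a second material with the same tangential data. Only a Lipschitz bound on that material is available, whereas $M$ is arbitrary. Its response therefore cannot be computed by an expansion like the one above.

\begin{theorem}\label{thm:key}
Let $m_s$ be given by \eqref{ms}. Suppose that, for all small $s$, the pairs $(m_s,\om_s)$ and $(\wi m_s,\om_s)$ belong to $\K_n$ and
\begin{equation}\label{same}
\Pi N_s\Pi=\Pi\wi N_s\Pi .
\end{equation}
Let $f\in C^1(\Gamma)$ vanish near $x_0$, and suppose that $\Pi N_sf=\Pi\wi N_sf$ for all small $s$. Then
\[
\lim\,\big(N_sf-\wi N_sf\big)(x_0)=0 .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:scale} to both families, with $\zeta=0$ and $r=s$. By \eqref{same}, the two limiting half-space kernels have the same tangential block. Lemma \ref{lem:half}(a) then gives $\lim\wi\lambda_s(0)=\lambda(0)$ and $\lim\wi\mu_s(0)=\mu(0)$. So the same $\G_\infty$ and $\Nk$ serve for both families. Put $\Psi_x=\wi\G_sg_x$. All brackets below are those of $\wi m_s$ or of the half-space.

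\medskip
\emph{Step 1. Choice of a scale.} For $x\in Q_s$ let
\[
S_x(r)=r^{-1/2}+\|\Psi_x\|_{L^6(D\setminus B(x,r))},\qquad \ell_x(j)=\log_2S_x(2^{-j}),\quad j\ge q .
\]
These quantities are measurable in $x$, and $\ell_x$ is nondecreasing. By \eqref{basic} and \eqref{gsize}, for large $q$,
\begin{equation}\label{ell}
0\le\ell_x(j)\le j/2+(4M+17)q .
\end{equation}
Set $K=8M+38$. Call $j\in\{q,\dots,2q-1\}$ \emph{bad} for $x$ if $\ell_x(j+i)-\ell_x(j)>Ki$ for some integer $i\ge1$, and \emph{good} otherwise. By \eqref{ell}, any such $i$ is at most $q$.

Take the smallest bad index $j_1$ with a corresponding $i_1$, then the smallest bad index $j_2\ge j_1+i_1$, and so on. The intervals $[j_l,j_l+i_l)$ are disjoint and cover the bad indices, and $K\sum i_l\le\ell_x(3q)\le Kq/2$. Thus at least half of the indices are good for each $x$.

By Fubini's theorem, some $j$ is good for at least half of the points of $Q_s$, in the sense of area. Put $r=r_s=2^{-j}$, so that $s^{1/2}\le r\le s^{1/4}$, and divide $Q_s$ into squares of side $r$. In one of them, say $\zeta_s+[0,r]^2$, the index $j$ is good for at least half of the points. Write the set of these points as $\zeta_s+rZ_s$. Then $Z_s\subset[0,1]^2$, $|Z_s|\ge1/2$, and
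\begin{equation}\label{doubling}
S_x(\theta r)\le(2/\theta)^KS_x(r)\qquad\text{for }x\in\zeta_s+rZ_s,\quad 0<\theta\le1 .
\end{equation}

Let $Z$ be the set of all limits $\lim z_s$ with $z_s\in Z_s$. If $O\supset Z$ is open, then $Z_s\subset O$ for some $s$; otherwise points of $Z_s\setminus O$ would have a limit outside $O$. Hence $Z$ has outer measure at least $1/2$.

\medskip
\emph{Step 2. The limiting multipoles.} For each $z\in Z$ choose $z_s\in Z_s$ with $\lim z_s=z$, and put $x=\zeta_s+rz_s$. Define
\[
t_s=\frac{r^{-1/2}}{S_x(r)}\in(0,1],\qquad t_z=\lim t_s,\qquad W_s(X)=t_s\,r\,\Psi_x(\zeta_s+rX).
\]
By \eqref{doubling}, the $L^6$ norm of $W_s$ outside $B(z_s,\theta)$ is at most $(2/\theta)^K$. Also, $W_s$ is free for the rescaled equation outside $B(z_s,3s/r)$, and $s/r\to0$. By Caccioppoli's inequality, $W_s$ converges weakly in $H^1$ and strongly in $L^2$ on compact subsets of $\ov\Hs\setminus\{z\}$. The limit $W_z$ is free there.

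Apply \eqref{betti2} with a cutoff $\eta$ that is supported in $B(x,r)$ and equals $1$ on $B(x,r/2)$. We use $\|\wi\G_s\|\le n$, Caccioppoli's inequality and $\|v\|_{L^2(B(x,r))}\le Cr\|v\|_{H^1(D)}$ to obtain
\[
\|(1-\eta)\Psi_x\|_{H^1(D)}\le Cr^{-1}\|\Psi_x\|_{L^2(B(x,2r)\setminus B(x,r/4))}.
\]
Multiply this by $t_sr^{1/2}$ and note that $t_sr^{1/2}\|\Psi_x\|_{L^6(D\setminus B(x,r))}=1-t_s$. In the limit,
\begin{equation}\label{nontrivial}
1-t_z+\|\nabla W_z\|_{L^2(\Hs\setminus B(z,1))}\le C\|W_z\|_{L^2(B(z,2)\setminus B(z,1/4))}.
\end{equation}
Thus Lemma \ref{lem:multipole} applies to $W_z$ and gives a polynomial $P_z$. Moreover, \eqref{nontrivial} shows that $t_z$ and $P_z$ do not both vanish.

The polynomial $P_z$ describes the action of $g_x$ in the following sense. Suppose that the fields $v_s$ are free for $\wi m_s$ on $B(x,\theta r)$ for some fixed $\theta>0$, and that $v_s(\zeta_s+rX)$ is bounded in $H^1$ near $z$ with weak limit $U$. Then
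\begin{equation}\label{action}
\lim t_s\langle g_x,v_s\rangle=\sum_a(P_z)_a(\pa)U_a(z).
\end{equation}
Indeed, take a cutoff at scale $r$ in \eqref{betti1}. After rescaling, $t_s\langle g_x,v_s\rangle$ is the bracket of $W_s$ and $v_s(\zeta_s+r\,\cdot)$. Each term of this bracket is a product of a weakly convergent gradient and a strongly convergent field, on a set away from $z$. So the bracket converges to $[W_z,U]_\eta$, and \eqref{multi1} gives \eqref{action}.

\medskip
\emph{Step 3. Some $P_z$ is constant.} Let $z,\bar z\in Z$ be distinct, and mark the objects attached to $\bar z$ with a bar. Apply \eqref{action} at $\bar z$ with $v_s=t_sr\Psi_x$, and use \eqref{multi2}. This gives
\[
I(P_{\bar z},P_z;\bar z-z)=\lim\bar t_st_s\,r\,\langle g_{\bar x},\wi\G_sg_x\rangle .
\]
Both tractions are tangential, so \eqref{same} allows us to replace $\wi\G_s$ by $\G_s$. Since $\lim|x-\bar x|/r=|z-\bar z|$ and $r\ge s^{1/2}$, Lemma \ref{lem:probe}(c) yields
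\begin{equation}\label{interaction}
|I(P_{\bar z},P_z;\bar z-z)|\le\frac C{|\bar z-z|}\,,
\end{equation}
with $C$ independent of $z$ and $\bar z$.

Suppose that no $P_z$ is constant. Let $P$ be any polynomial of exact degree $k\ge1$, with leading homogeneous part $P^*$. By Lemma \ref{lem:half}(c), $I(P^*,P^*;\cdot)$ is nonzero in some direction. This function is homogeneous of degree $-1-2k$, and the other terms of $I(P,P;\cdot)$ are less singular at $0$. Hence there are a neighbourhood $O_P$ of $P$ among the polynomials of degree at most $k$, an open cone $\Sigma\subset\R^2$ and $\delta>0$ such that
\begin{equation}\label{lower}
|I(Q',Q;w)|\ge\delta|w|^{-1-2k}\qquad\text{for }Q,Q'\in O_P,\quad w\in\Sigma,\quad 0<|w|<\delta .
\end{equation}

Countably many sets $O_P$ cover all nonconstant polynomials. For one of them, the set $Z'=\{z\in Z:P_z\in O_P\}$ therefore has positive outer measure. By Steinhaus' theorem, $\ov{Z'}-\ov{Z'}$ contains a disc about $0$, and $Z'-Z'$ is dense in that disc. So there are $z,\bar z\in Z'$ with $\bar z-z\in\Sigma$ nonzero and arbitrarily small. As $k\ge1$, \eqref{lower} contradicts \eqref{interaction}.

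From now on, fix $z\in Z$ such that $P_z$ is a constant vector.

\medskip
\emph{Step 4. Identification of the point force.} Let $h\in C_c^\infty(\R^2\setminus\{z\};\R^2)$, and put $h_s=h^{\zeta_s,r}$ and $U=\G_\infty(h,0)$. By Lemma \ref{lem:scale} and \eqref{action},
\[
\lim t_s\langle g_x,\wi\G_sh_s\rangle=P_z\cdot U(z).
\]
By Lemma \ref{lem:probe}(a), $F_x$ concentrates at $x$ on the scale $s$, and $s/r\to0$. So Lemmas \ref{lem:scale} and \ref{lem:probe}(a),(b) give
\[
\lim\,\langle g_x,\G_sh_s\rangle=c\cdot U(z).
\]
The two pairings $\langle g_x,\wi\G_sh_s\rangle$ and $\langle g_x,\G_sh_s\rangle$ are equal by \eqref{same}. Thus $(P_z-t_zc)\cdot U(z)=0$ for all such $h$, and Lemma \ref{lem:half}(b) gives $P_z=t_zc$. Since $t_z$ and $P_z$ do not both vanish, $t_z>0$.

\medskip
\emph{Step 5. Conclusion.} By \eqref{basic}, the fields $u_s=\G_sf$ and $\wi u_s=\wi\G_sf$ are bounded in $W^{1,6}(D)$ and in $C^{0,1/2}(\ov D)$. They are free in a fixed neighbourhood of $0$. Hence $\wi u_s(\zeta_s+rX)$ converges locally in $H^1$ to the constant $\lim\wi u_s(0)$. Now \eqref{action} and Lemma \ref{lem:probe}(a),(b) give, respectively,
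\[
\lim t_s\langle g_x,\wi u_s\rangle=t_z\,c\cdot\lim\wi u_s(0),\qquad
\lim t_s\langle g_x,u_s\rangle=t_z\,c\cdot\lim u_s(0).
\]
The left-hand sides agree, because $g_x$ is tangential and $\Pi u_s=\Pi\wi u_s$ on $\Gamma$. As $t_z>0$, we get $c\cdot\lim(u_s-\wi u_s)(0)=0$. The vector $(u_s-\wi u_s)(0)$ is parallel to $e_3$, and $c_3\ne0$. This proves the theorem.
\end{proof}

\section{Uniqueness of the inverse problem}\label{sec4}

We first deduce from Theorem \ref{thm:key} that the tangential block generically determines the Neumann-to-Dirichlet map. We then return to the scattering problem.

\subsection{Completion of the Neumann-to-Dirichlet map}\label{sec4.1}

Let $\Gamma$ be of class $C^9$, and fix a countable dense set $\mathcal X\subset\Gamma$. Fix also a countable family $\mathcal F\subset C^1(\Gamma)$ of vector fields with two properties. First, $\Pi\mathcal F\subset\mathcal F$. Second, for every open $O\subset\Gamma$, the members of $\mathcal F$ supported in $O$ are dense in $L^2(O)$. Such a family is obtained from a countable base of $\Gamma$ that is closed under finite unions.

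\begin{lemma}\label{lem:local}
Let $N,\wi N$ be the Neumann-to-Dirichlet maps of two materials, and assume that $\Pi N\Pi=\Pi\wi N\Pi$. Suppose that, for all $f\in\mathcal F$ and $x\in\mathcal X\setminus\supp f$,
\begin{equation}\label{implication}
\Pi Nf=\Pi\wi Nf\ \text{ on }\Gamma\qquad\Longrightarrow\qquad (Nf)(x)=(\wi Nf)(x).
\end{equation}
Then $N=\wi N$.
\end{lemma}

\begin{proof}
Put $T=(N-\wi N)\Pi$. For $f\in\mathcal F$ the field $Tf$ is continuous, so \eqref{implication}, applied to $\Pi f$, shows that it vanishes outside $\supp f$. By density, $T$ maps $L^2(O)$ into $L^2(O)$ for every open $O\subset\Gamma$. Partition $\Gamma$, up to a null set, into finitely many open sets $O_i$ of area at most $\epsilon$. By \eqref{basic} and H\"older's inequality,
\[
\|Tf\|_{L^2}^2=\sum_i\|T(1_{O_i}f)\|_{L^2}^2\le C\sum_i\|1_{O_i}f\|_{L^{4/3}}^2\le C\epsilon^{1/2}\|f\|_{L^2}^2 .
\]
Hence $T=0$. By symmetry, $\Pi(N-\wi N)=0$. The premise of \eqref{implication} therefore holds for every $f\in\mathcal F$, and the same argument with $T=N-\wi N$ completes the proof.
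\end{proof}

When $\Gamma$ is smooth, let $\mathcal M(D)$ be the set of smooth materials on $D$. It is an open subset of the Fr\'echet space $C^\infty(\ov D;\R^3)$.

\begin{theorem}\label{thm:complete}
Let $\Gamma$ be of class $C^\infty$. There is a dense $G_\delta$ set $\mathcal R(D)\subset\mathcal M(D)$ with the following properties.
\begin{itemize}
\item[(a)] For all smooth $\lambda,\mu$ with $\mu>0$ and $3\lambda+2\mu>0$ on $\ov D$, the set $\{\rho:(\lambda,\mu,\rho)\in\mathcal R(D)\}$ is a dense $G_\delta$ subset of the positive functions in $C^\infty(\ov D)$.
\item[(b)] Let $m\in\mathcal R(D)$, let $\wi m$ be any Lipschitz material, and let $\om>0$ be any frequency at which $N$ and $\wi N$ exist. If $\Pi N\Pi=\Pi\wi N\Pi$, then $N=\wi N$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n\in\mathbb N$, $f\in\mathcal F$ and $x\in\mathcal X\setminus\supp f$. Define $\mathcal B(n,f,x)$ as the set of those $m\in\mathcal M(D)$ for which there exist $\om$ and $\wi m$ with
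\[
(m,\om),\,(\wi m,\om)\in\K_n,\qquad \Pi N\Pi=\Pi\wi N\Pi,\qquad \Pi Nf=\Pi\wi Nf,\qquad |(Nf-\wi Nf)(x)|\ge1/n .
\]
The set $\K_n$ is compact and $\G$ is continuous on it. By the $H^2$ bound in \eqref{basic}, $\G f$ is also continuous on $\K_n$ with values in $C(\ov D)$. Therefore $\mathcal B(n,f,x)$ is closed.

Fix $\lambda,\mu$, and suppose that the set of $\rho$ with $(\lambda,\mu,\rho)\in\mathcal B(n,f,x)$ has an interior point $\rho_0$. For some $M\ge2$, this set then contains every smooth function that is close enough to $\rho_0$ in $C^M$. Construct $m_s$ as in \eqref{ms}, with this $M$ and with $x_0=x$. Then $m_s\in\mathcal B(n,f,x)$ for small $s$. The corresponding $\om_s$ and $\wi m_s$ satisfy the hypotheses of Theorem \ref{thm:key}, yet $|(N_sf-\wi N_sf)(x)|\ge1/n$. This is a contradiction, so each such section of $\mathcal B(n,f,x)$ is nowhere dense.

Let $\mathcal R(D)$ be the complement of the union of the countably many sets $\mathcal B(n,f,x)$. Baire's theorem gives (a), and (a) implies that $\mathcal R(D)$ is dense. In the situation of (b), both pairs belong to $\K_n$ for all large $n$. Hence \eqref{implication} holds, and Lemma \ref{lem:local} gives $N=\wi N$.
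\end{proof}

\subsection{Uniqueness in recovering the body and its material}\label{sec4.2}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $D$ be any bounded domain with $C^\infty$ boundary and connected exterior. Let $m=(\lambda,\mu,\rho)\in\mathcal R(D)$; thus $\lambda,\mu$ are arbitrary smooth Lam\'e parameters, and $\rho$ lies in a dense $G_\delta$ set of smooth densities. Let $\om>0$ be nonresonant for $(D,m)$, and let $(\wi D,\wi m)$ be any body for which $\om$ is not a Jones frequency. If
\[
{\bm H}^s_\infty(\hat x,d,p)=\wi{\bm H}^s_\infty(\hat x,d,p)\qquad\text{for all }\hat x,d\in\mathbb S^2,\ p\in\R^3,
\]
then $D=\wi D$, $\lambda=\wi\lambda$, $\mu=\wi\mu$ and $\rho=\wi\rho$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:ZYZ}(b) gives $D=\wi D$. By Lemma \ref{lem:block}, $\wi N$ exists and $\Pi N\Pi=\Pi\wi N\Pi$. Theorem \ref{thm:complete} then gives $N=\wi N$.

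Suppose that $v\in H^1_0(D)$ solves the homogeneous Navier equation for $\wi m$, and let $f$ be its traction. Then $v=\wi\G f$ and $Nf=\wi Nf=0$. Since $N$ is invertible, $f=0$ and $v=0$. Thus $\om$ is nonresonant for $\wi m$ as well. The Dirichlet-to-Neumann maps $N^{-1}$ and $\wi N^{-1}$ agree, and Theorem \ref{thm:DDDZ} gives $m=\wi m$.
\end{proof}

The generic condition on the material can be exchanged for an explicit condition on the shape.

\begin{theorem}\label{thm:rough}
Let $(D,m)$ be a body whose boundary is of class $C^9$, and suppose that no nonempty open subset of the boundary is of class $C^\infty$. Let $\om$ be nonresonant for $(D,m)$ and not a Jones frequency for the body $(\wi D,\wi m)$. If the two bodies have the same far-field data at $\om$, then $D=\wi D$ and $m=\wi m$.
\end{theorem}

\begin{proof}
In view of the preceding proof and Lemma \ref{lem:local}, it is enough to verify \eqref{implication}. Let $w=\G f-\wi\G f$. Suppose that $\Pi w=0$ on $\Gamma$, and that $w(x)\ne0$ at some $x\in\Gamma\setminus\supp f$. Write $\Gamma$ near $x$ as a graph $x_3=\Theta(x')$. Choose the patch so small that $f=0$ and $w\ne0$ on it. Since $w$ is normal to $\Gamma$, we have $w_3\neq0$ on this patch and
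\begin{equation}\label{boot}
\pa_i\Theta(x')=-\frac{w_i}{w_3}\big(x',\Theta(x')\big),\qquad i=1,2 .
\end{equation}

Assume that $\Theta$ is locally of class $C^{k,1/2}$ on the patch, as is true for $k=8$. The fields $\G f$ and $\wi\G f$ solve traction-free problems there with smooth coefficients. By Schauder regularity \cite{ADN}, both are locally of class $C^{k,1/2}$ up to the patch. Then \eqref{boot} shows that $\Theta$ is locally of class $C^{k+1,1/2}$. By induction the patch is of class $C^\infty$, contrary to the hypothesis.
\end{proof}

\begin{remark}
The set $\mathcal R(D)$ does not depend on the frequency or on the coupling constants. It is obtained by a category argument, however, and Theorem \ref{thm:main} does not decide whether a prescribed material belongs to it. We do not characterize the exceptional materials. The preprint \cite{DDDZ} is used only in the last step of Theorems \ref{thm:main} and \ref{thm:rough}. The recovery of the full map $N$ from the far-field data is independent of it.
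\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{BMM} A. Bernardo, A. M\'arquez and S. Meddahi, Analysis of an interaction problem between an electromagnetic field and an elastic body, \emph{Int. J. Numer. Anal. Model.} 7 (2010).

\bibitem{CH} F. Cakoni and G. C. Hsiao, Mathematical model of the interaction problem between electromagnetic field and elastic body, in \emph{Acoustics, Mechanics, and the Related Topics of Mathematical Analysis}, World Scientific, 2002.

\bibitem{CV} F. Cakoni and M. S. Vogelius, Singularities almost always scatter: regularity results for non-scattering inhomogeneities, \emph{Comm. Pure Appl. Math.} 76 (2023).

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

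\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity, arXiv:2611.07642, 2026.

\bibitem{DD} H. Diao and U. Durdiev, Unique determination of the Lam\'e parameters in three dimensions, arXiv:2610.14741, 2026.

\bibitem{DST} H. Diao, M. Sini and R. Tang, Elastic Calder\'on problem via resonant hard inclusions: linearisation of the N-D map and density reconstruction, arXiv:2601.11356, 2026.

\bibitem{ER} G. Eskin and J. Ralston, On the inverse boundary value problem for linear isotropic elasticity, \emph{Inverse Problems} 18 (2002), 907--921.

\bibitem{GHM} G. N. Gatica, G. C. Hsiao and S. Meddahi, A coupled mixed finite element method for the interaction problem between an electromagnetic field and an elastic body, \emph{SIAM J. Numer. Anal.} 48 (2010).

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Theory of Elasticity}, 3rd ed., Pergamon, 1986.

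\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{MS} P. Monk and V. Selgas, An inverse fluid-solid interaction problem, \emph{Inverse Probl. Imaging} 3 (2009), 173--198.

\bibitem{NU} G. Nakamura and G. Uhlmann, Global uniqueness for an inverse boundary problem arising in elasticity, \emph{Invent. Math.} 118 (1994), 457--474; Erratum, 152 (2003), 205--207.

\bibitem{NKT} D. Natroshvili, S. Kharibegashvili and Z. Tediashvili, Direct and inverse fluid-structure interaction problems, \emph{Rend. Mat. Appl.} 20 (2000), 57--92.

\bibitem{OAI} OpenAI, Global uniqueness for the smooth isotropic elasticity inverse problem, preprint, September 2026, github.com/openai/math.

\bibitem{QYZ} F. Qu, J. Yang and B. Zhang, Recovering an elastic obstacle containing embedded objects by the acoustic far-field measurements, \emph{Inverse Problems} 34 (2018), 015002.

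\bibitem{SS} M. Salo and H. Shahgholian, Free boundary methods and non-scattering phenomena, \emph{Res. Math. Sci.} 8 (2021), 58.

\bibitem{ZYZ} T. Zhu, J. Yang and B. Zhang, On recovery of a bounded elastic body by electromagnetic far-field measurements, arXiv:1908.09603, 2019.

\end{thebibliography}

\end{document}
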